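\documentclass[a4paper]{amsart}

\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qst}[lma]{Question}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\MIP}{\mathrm{MIP}}
\newcommand{\MIPac}{\mathrm{MIP}^*_{\mathrm{ac}}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\EEXP}{\mathrm{EEXP}}
\newcommand{\va}[1]{\mathsf{#1}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\pr}{pr}

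\title[Approximately commuting provers]{Approximately commuting provers and doubly exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the power of two-prover interactive proofs with approximately commuting provers, when the commutators and the gap between completeness and soundness are exponentially small.
Coudron and Vidick placed this class between $\NEXP$ and deterministic doubly exponential time.
We show that it equals the latter.
As a consequence, it is $\EXP$-hard to approximate a quasi-polynomial level of the NPA hierarchy.
The main tool is a quasi-polynomial error bound for adaptive measurements of observables that almost commute on a state.
\end{abstract}

\maketitle

\section{Introduction}

In a nonlocal game, the separation of the two provers is expressed by requiring that their measurements commute.
Exact separation has drastic consequences: the entangled value of a game cannot be approximated by any algorithm, \cite{JNVWY20}.
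It is therefore natural to require only that the commutators have operator norm at most~$\delta$.
Such strategies were considered by Ozawa in \cite{Oza13}.

Coudron and Vidick \cite{CV15} introduced the classes $\MIP^*_\delta(2,c,s)$ of languages with a two-prover, one-round proof system that has completeness $c$, and that has soundness $s$ even against these more general strategies;
see \ref{pgr:games}.
We consider the class
\[
\MIPac := \bigcup_{p,p'\in\poly} \MIP^*_{2^{-p}}\big(2,1,1-2^{-p'}\big).
\]
By rounding the semidefinite hierarchy of \cite{NPA08,DLTW08}, known as the NPA hierarchy, they showed that this class is decidable.
Their bounds, \cite[Theorems~2 and~4]{CV15}, are
\[
\NEXP \subseteq \MIPac \subseteq \EEXP := \mathrm{DTIME}\big(2^{2^{\poly}}\big).
\]
Later, Coudron and Slofstra \cite{CS19} considered the variant in which honest provers may use infinite-dimensional, commuting strategies.
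For the above parameters, their result gives the lower bound $\mathrm{coNEXP}$.
This leaves the following question open.

\begin{qst}
\label{qst:main}
What is the complexity of $\MIPac$?
In particular, is the upper bound of Coudron and Vidick attained?
\end{qst}

The lower bounds for exactly separated provers in \cite{FJVY19,JNVWY20} go far beyond $\EEXP$, so they cannot hold in this setting.
We answer Question~\ref{qst:main} as follows.

\begin{thm*}[\ref{prp:main}]
We have $\MIPac=\EEXP$.
\end{thm*}

In our proof systems, the answers have at most four bits and the honest strategies are finite-dimensional.
Soundness holds on arbitrary Hilbert spaces.
Hence, the variant of Coudron and Slofstra also equals $\EEXP$;
see Remark~\ref{rmk:variants}.
Scaling down, we obtain an unconditional lower bound for the NPA hierarchy:
its $k$-th level cannot be approximated within $\varepsilon$ in time quasi-polynomial in $k$, $1/\varepsilon$ and the size of the game;
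see Corollary~\ref{prp:NPA}.

To prove the theorem, we encode a computation of length $2^N$ in a family of commuting observables that is presented by $N^{O(1)}$ relations.
If the computation rejects, then an error in the encoding can be located by binary search.
The difficulty is that this search is adaptive, while the observables of one prover commute only approximately, and only on the shared state.
A direct estimate multiplies the error in every round, and the resulting loss is exponential in $N$.
We overcome this with the following result.

\begin{thm*}[\ref{prp:adaptive}]
Let $A_i$ and $B_i$ be self-adjoint unitaries and let $\psi$ be a unit vector such that $\|[A_i,B_j]\|$, $\|(A_i-B_i)\psi\|$ and $\|[B_i,B_j]\psi\|$ are at most $\delta$.
Consider an adaptive algorithm that makes $K\geq2$ queries in rounds, such that the joint law of any two queries of a round does not depend on the earlier rounds.
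Then the vectors obtained from $\psi$ by running the algorithm with the $A_i$ and with the $B_i$ have distance at most $K^{O(\log K)}\sqrt{\delta}$.
\end{thm*}

The other ingredients are adapted from known techniques.
Derivations in a finitely presented algebra are used to analyze near-perfect strategies in \cite{CS19,MSZ23}.
Our presentation rests on the principle behind finitely presented permutational wreath products, \cite{Cor06}.
We use multilinear extensions as in \cite{BFL91}, certificates for vanishing on a cube as in \cite{BS08}, and self-correction in the style of \cite{RS96}.
Searching an algebraically encoded computation for its first error is the idea behind the refereed games of Feige and Kilian, \cite{FK97}.
Deterministic time also characterizes proofs with many no-signaling provers, \cite{KRR14}, but we do not use that result.

Section~\ref{sec:games} reduces the problem to one about approximate solutions of constraint systems.
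Section~\ref{sec:adaptive} contains the result on adaptive measurements.
We construct the constraint system of a computation in Section~\ref{sec:encoding}, and we prove its soundness and the main theorem in Section~\ref{sec:soundness}.

\section{Games and constraint systems}
\label{sec:games}

This section fixes the terminology and shows how to turn a constraint system into a game;
see Proposition~\ref{prp:game}.

An \emph{observable} is a self-adjoint unitary $X$.
Its spectral projections are denoted by $\Pi^a(X):=(1+(-1)^aX)/2$, for $a\in\{0,1\}$.
We write $\alpha\lesssim\beta$ if $\alpha\leq C\beta$ for an absolute constant $C$.
The parameters $\delta$ and $\eta$ always belong to $(0,1]$.

\begin{pgr}
\label{pgr:games}
A \emph{game} $G$ consists of finite sets of questions and answers for two provers, Alice and Bob, a distribution on pairs of questions $(y,z)$, and a set of accepted pairs of answers for each $(y,z)$.
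A \emph{strategy} consists of a unit vector $\psi$ in a Hilbert space $H$, and of POVMs $(P_y^a)_a$ and $(Q_z^b)_b$ on $H$.
It is \emph{$\delta$-commuting} if $\|[P_y^a,Q_z^b]\|\leq\delta$ for all $y,z,a,b$.
Its \emph{value} is
\[
\Big| \EE_{y,z} \sum_{(a,b)\text{ accepted}} \langle P_y^aQ_z^b\psi,\psi\rangle \Big|.
\]
We let $\omega_\delta(G)$ denote the supremum of the values of $\delta$-commuting strategies.
A \emph{perfect strategy} is a finite-dimensional tensor product strategy of value $1$.

A language $L$ belongs to $\MIP^*_\delta(2,1,s)$ if there are games $G_x$, with questions sampled and answers checked in time $\poly(|x|)$, such that $G_x$ has a perfect strategy for $x\in L$, and $\omega_\delta(G_x)\leq s$ for $x\notin L$.
In \cite{CV15}, mixed states are allowed and $H$ is finite-dimensional.
Mixed states can be purified, and the restriction on $H$ does not affect our results;
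see Remark~\ref{rmk:variants}.
\end{pgr}

Let $\omega^{(k)}(G)$ be the value of the $k$-th level of the NPA hierarchy, as defined in \cite{CV15}.
It dominates the value of every exactly commuting strategy.
If each prover has $m$ questions and $\ell$ answers, then it is the value of a semidefinite program of size $(m\ell)^{O(k)}$.

\begin{thm}[{Coudron--Vidick, \cite[Theorem~2]{CV15}}]
\label{prp:CV}
There is a finite-dimensional, $\delta$-commuting strategy of value $\omega^{(k)}(G)$, with $\delta=O(\ell^2/\sqrt{k})$.
Consequently, $\MIPac\subseteq\EEXP$.
\end{thm}

\begin{pgr}
\label{pgr:systems}
A \emph{constraint system} consists of finitely many variables and of constraints of two kinds.
A \emph{Boolean constraint} is a list of at most four variables together with a set of forbidden assignments of bits to them.
A \emph{conjugacy constraint} has the form $\va{xyx}=\va z$.

We work in the algebra generated by the variables subject only to $\va x^2=1$.
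The \emph{defining polynomials} of the system are the commutators of two variables of the same Boolean constraint, the products $\Pi^{a_k}(\va x_k)\cdots\Pi^{a_1}(\va x_1)$ for forbidden assignments $a$, and the elements $\va{xyx}-\va z$.
A \emph{solution} is a family of observables on a nonzero, finite-dimensional Hilbert space at which all defining polynomials vanish.

An \emph{$\eta$-solution} consists of a unit vector $\psi$ and two families $X=(X_{\va x})$ and $Y=(Y_{\va x})$ of observables on an arbitrary Hilbert space, such that
\[
\|[X_{\va x},Y_{\va y}]\|,\quad \|(X_{\va x}-Y_{\va x})\psi\|,\quad \|r(X)\psi\|,\quad \|r(Y)\psi\|
\]
are at most $\eta$, for all variables $\va x,\va y$ and all defining polynomials $r$.

A \emph{derivation of size $M$} of an identity $r=r'$ is an expression $r-r'=\sum_l\lambda_l u_l r_l w_l$, with defining polynomials $r_l$, words $u_l,w_l$ of length at most $M$, and $\sum_l|\lambda_l|\leq M$.
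We write $w^*$ for the reverse of a word $w$.
\end{pgr}

\begin{lma}
\label{prp:derivation}
Let $(\psi,X,Y)$ be an $\eta$-solution, and let $M\geq1$.
\begin{enumerate}[\quad(1)]
\item
If $w$ is a word of length at most $M$, then $\|w(X)\psi-w^*(Y)\psi\|\leq M^2\eta$.
\item
If $r=r'$ has a derivation of size $M$, then $\|(r-r')(X)\psi\|\lesssim M^3\eta$, and likewise for $Y$.
\end{enumerate}
\end{lma}
\begin{proof}
For~(1), replace the rightmost factor $X_{\va x}$ by $Y_{\va x}$, move it past the remaining factors from $X$, and repeat.
This uses only the first two conditions for an $\eta$-solution.
For~(2), replace $w_l(X)\psi$ by $w_l^*(Y)\psi$ and move $w_l^*(Y)$ past $r_l(X)$.
This gives $\|(u_lr_lw_l)(X)\psi\|\lesssim M^2\eta$.
\end{proof}

The game in the next result is that of Cleve and Mittal, \cite{CM14}.
The elimination of conjugacy constraints is a variant of a construction of Slofstra, \cite{Slo19}.

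\begin{prp}
\label{prp:game}
Let $\Sys$ be a constraint system whose constraints are indexed, possibly with repetitions, by $\{0,1\}^m$.
Then there is a game $G$ with $O(2^m)$ questions and with answers of at most four bits such that:
\begin{enumerate}[\quad(1)]
\item
If $\Sys$ has a solution, then $G$ has a perfect strategy.
\item
If $\omega_\delta(G)>1-\delta$, then $\Sys$ has an $\eta$-solution with $\eta\lesssim 2^{m/2}\delta^{1/8}$.
\end{enumerate}
The verifier looks up at most one constraint of $\Sys$, and otherwise runs in time polynomial in $m$ and the length of the names of the variables.
\end{prp}
\begin{proof}
Assume first that all constraints are Boolean.
The verifier sends a random constraint $c$ to Alice and a random variable $\va x$ of $c$ to Bob, each variable of $c$ having probability at least $1/4$.
He accepts if Alice returns an assignment that is not forbidden and that agrees with Bob's bit.
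A solution and its transpose give a perfect strategy on the maximally entangled state.

To prove~(2), consider a $\delta$-commuting strategy of value at least $1-\delta$.
For a POVM $(P^a)_a$, let $W$ be the column with entries $\sqrt{P^a}$.
Conjugating the coordinate projections by the self-adjoint unitary
\[
\begin{pmatrix} 0 & W^* \\ W & 1-WW^* \end{pmatrix},
\]
and assigning the extra coordinate to any answer, we obtain a projective measurement with upper left corner $(P^a)_a$.
We do this for both provers, using separate ancillas.
This preserves the value.
The integral formula for the square root gives $\|[\sqrt P,T]\|\lesssim\|[P,T]\|^{1/2}$ for contractions $P\geq0$ and $T$.
Thus, we may assume that the strategy is projective and $O(\delta^{1/4})$-commuting.

Now $\langle P^a_cQ^b_{\va x}\psi,\psi\rangle$ is within $O(\delta^{1/4})$ of $\|Q^b_{\va x}P^a_c\psi\|^2$, and the latter numbers sum to $1$ over $a$ and $b$.
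Hence, $\|Q^b_{\va x}P^a_c\psi\|\lesssim\eta_0:=2^{m/2}\delta^{1/8}$ for every rejected pair of answers.
Let $X_{c,\va x}$ be Alice's observable for $\va x$ in $c$, and let $Y_{\va x}$ be Bob's observable.
Then $\|(X_{c,\va x}-Y_{\va x})\psi\|\lesssim\eta_0$.
For fixed $c$, the $X_{c,\va x}$ commute, and every defining polynomial of $c$ and its reverse, evaluated at these observables, map $\psi$ to a vector of norm $O(\eta_0)$.
Set $X_{\va x}:=X_{c,\va x}$ for some $c$ containing $\va x$.
(Unused variables are represented by $1$.)
The argument for Lemma~\ref{prp:derivation}(1) transfers the estimates first to $Y$ and then to $X$.

In the general case, we add nine variables and the six Boolean constraints of the magic square, \cite{Mer90,Per90}.
These have a solution on $\CC^4$, and they imply $\va{fg}=-\va{gf}$ for two of the new variables $\va f$ and $\va g$.
We replace each constraint $\va{xyx}=\va z$ by new variables $\tilde{\va x},\va w,\va w'$ and by Boolean constraints expressing that
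\[
\tilde{\va x}=\va{gx},\qquad
\va w=\va y\Pi^0(\va f)+\va z\Pi^1(\va f),\qquad
\va w'=\va z\Pi^0(\va f)+\va y\Pi^1(\va f),
\]
that $\tilde{\va x}$ commutes with $\va w$ and $\va w'$, and that $\va f,\va g$ commute with $\va x,\va y,\va z$.
After tensoring with $\CC^4$, every solution of $\Sys$ extends to the new system.

Conversely, conjugating $\va w\Pi^0(\va f)=\va y\Pi^0(\va f)$ by $\tilde{\va x}$ gives $\va z\Pi^1(\va f)=\va{xyx}\Pi^1(\va f)$.
Using $\va w'$, we get $\va z\Pi^0(\va f)=\va{xyx}\Pi^0(\va f)$.
Thus, $\va{xyx}=\va z$ has a derivation of bounded size.
By Lemma~\ref{prp:derivation}, an $\eta$-solution of the new system restricts to an $O(\eta)$-solution of $\Sys$.
\end{proof}

\section{Adaptive measurements}
\label{sec:adaptive}

Here we compare the runs of an adaptive algorithm by Alice and by Bob.
The proof of Theorem~\ref{prp:adaptive} doubles the number of rounds at the cost of one polynomial factor.
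The point is that the vector reached after half of the rounds is close to a vector that satisfies the hypotheses almost as well as the initial one.
In Proposition~\ref{prp:tests}, we deduce a tool for bounding probabilities in Alice's run.

Throughout, $I$ is a finite set, and $A=(A_i)_{i\in I}$ and $B=(B_i)_{i\in I}$ are families of observables on a Hilbert space $H$.

\begin{pgr}
\label{pgr:algorithms}
An \emph{algorithm} has a fixed number of rounds.
In each round, it draws an independent seed from a finite probability space.
As a function of this seed and of all earlier seeds and answers, it selects a nonempty list of indices from $I$, whose length depends only on the round.
It then receives one bit for each of these \emph{queries}.
No computational restriction is imposed.

Assume that there are at most $K$ queries in total.
A \emph{transcript} $h$ of length $s$ records the first $s$ answers $a_1,\ldots,a_s$ and the seeds of the rounds to which they belong.
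It determines the queries $i_1,\ldots,i_s$.
Let $\pr(h)$ be the probability of its seeds.
We define an isometry $V_s^A\colon H\to\bigoplus_hH$ by
\[
(V_s^A\xi)_h := \pr(h)^{1/2}\,\Pi^{a_s}(A_{i_s})\cdots\Pi^{a_1}(A_{i_1})\xi .
\]
For the complete run we write $V^A$.
We let $\Pi_s^A$ denote the projection that acts as $\Pi^{a_s}(A_{i_s})$ on the summand of each transcript of length at least $s$.
We define $V_s^B$ and $\Pi_s^B$ analogously.
Operators on $H$ act diagonally on direct sums.

If $\|[T,A_i]\|\leq\alpha$ for all $i$, then moving $T$ through one measurement at a time gives
\begin{equation}
\label{eq:move}
\|TV_s^A-V_s^AT\|\leq K\alpha.
\end{equation}
In the same way, an operator that depends on the transcript can be moved through measurements, provided that it is determined before these are made.
\end{pgr}

Since $\Pi_s^BV_s^B=V_s^B$, we have
\begin{equation}
\label{eq:single}
\|(1-\Pi_s^B)V_s^A\xi\|\leq\|V_s^A\xi-V_s^B\xi\|.
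\end{equation}
The next result is a converse.

\begin{lma}
\label{prp:compare}
Assume that $\|[A_i,B_j]\|\leq\alpha$ for all $i,j$.
Then
\[
\|V^A\xi-V^B\xi\|\lesssim K^2\max_s\|(1-\Pi_s^B)V_s^A\xi\|+K^3\alpha\|\xi\|,
\]
for every algorithm with at most $K$ queries and every $\xi\in H$.
\end{lma}
\begin{proof}
We may assume that $\|\xi\|=1$ and that there are exactly $K$ queries.
Set $c:=\max_s\|(1-\Pi_s^B)V_s^A\xi\|+K\alpha$.
Then $\|(1-\Pi_s^B)V^A\xi\|\leq c$ for all $s$.

Let both provers run the algorithm with the same seeds, each following their own answers.
This gives a vector indexed by the seeds and by two strings of answers.
We call it $\Psi$ if Alice goes first, and $\Psi'$ if Bob goes first.
Exchanging one pair of adjacent measurements at a time shows that $\|\Psi-\Psi'\|\leq K^2\alpha$.

The diagonal part of $\Psi$, where the two strings agree, is $\Pi_K^B\cdots\Pi_1^BV^A\xi$.
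It is within $Kc$ of $V^A\xi$.
Sorting by the first disagreement, the squared norm of the off-diagonal part of $\Psi$ is
\[
\sum_s\|(1-\Pi_s^B)\Pi_{s-1}^B\cdots\Pi_1^BV^A\xi\|^2\leq K^3c^2.
\]
The corresponding formula for $\Psi'$ therefore gives
\[
\sum_s\|(1-\Pi_s^A)\Pi_{s-1}^A\cdots\Pi_1^AV^B\xi\|^2\leq(K^{3/2}c+K^2\alpha)^2.
\]
By telescoping and the Cauchy--Schwarz inequality, the diagonal part $\Pi_K^A\cdots\Pi_1^AV^B\xi$ of $\Psi'$ is within $K^2c+K^{5/2}\alpha$ of $V^B\xi$.
Comparing the diagonal parts proves the statement.
\end{proof}

\begin{pgr}
We call an algorithm \emph{pairwise oblivious} if for any two positions $s,s'$ in the same round, possibly equal, the law of $(i_s,i_{s'})$ given the transcript of the earlier rounds does not depend on that transcript.
There is no condition on three or more queries.
\end{pgr}

\begin{thm}
\label{prp:adaptive}
Let $\psi$ be a unit vector, and assume that
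\[
\|[A_i,B_j]\|\leq\delta,\qquad \|(A_i-B_i)\psi\|\leq\delta,\qquad \|[B_i,B_j]\psi\|\leq\delta,
\]
for all $i,j\in I$.
Then, for every pairwise oblivious algorithm with $K\geq2$ queries and every $s\leq K$, we have
\[
\|V_s^A\psi-V_s^B\psi\|^2\leq K^{O(\log K)}\delta,
\]
where the implied constant is absolute.
\end{thm}
\begin{proof}
Let $\mu$ be the average of the laws of the $K$ queries.
Let $\nu$ be the average of $\mu\times\mu$ and of the laws of all pairs of queries from the same round.
Then $\mu\times\mu\leq2K^2\nu$.
Call an algorithm \emph{admissible} if it has at most $K$ queries and if, given any transcript of the earlier rounds, each query of a round has law at most $K\mu$, and each pair of queries has law at most $2K^2\nu$.
The given algorithm is admissible.
Initial segments of admissible algorithms are admissible, and so are their continuations after a fixed transcript of some rounds.

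\emph{A random walk.}
Set $A_*:=B_*:=1$.
Let $j_1,j_2,\ldots$ be independent, each equal to $*$ with probability $1/2$ and distributed according to $\mu$ otherwise.
Set
\[
W_t^A:=A_{j_t}\cdots A_{j_1},\qquad W_t^B:=B_{j_t}\cdots B_{j_1},\qquad T:=1-\tfrac14\EE_{i\sim\mu}(A_i-B_i)^2.
\]
Then $0\leq T\leq1$ and $\|T-\EE A_{j_1}B_{j_1}\|\leq\delta$.
Reordering the factors, we get
\begin{equation}
\label{eq:walk}
\|\EE W_t^AW_t^B-T^t\|\leq2t^2\delta.
\end{equation}
Consequently, every vector $\zeta$ satisfies
\begin{equation}
\label{eq:displacement}
\big|\,\EE\|W_t^AW_t^B\zeta-\zeta\|^2-2\langle(1-T^t)\zeta,\zeta\rangle\,\big|\leq4t^2\delta\|\zeta\|^2.
\end{equation}
For integers $J\geq K$, we define quadratic forms
\begin{gather*}
e(\xi):=\langle(1-T)\xi,\xi\rangle,\qquad
r_J(\xi):=\sum_{t=0}^{J-1}\EE_{(i,j)\sim\nu}\,\EE\|[B_i,B_j]W_t^B\xi\|^2,\\
\En_J(\xi):=e(\xi)+r_J(\xi)+J^6\delta\|\xi\|^2.
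\end{gather*}
They extend additively to direct sums of copies of $H$.
Let $P(k,J)$ be the statement that
\[
\|V^A\xi-V^B\xi\|^2\leq J\,\En_J(\xi)
\]
for every admissible algorithm with at most $k$ rounds and every $\xi\in H$.
We show that there is an absolute integer $C\geq2$ such that $P(1,CK^8)$ holds, and such that $P(k,J)$ implies $P(2k,CK^8J)$.

\emph{One round.}
Fix the seed, and hence the queries.
For a set $S$ of positions, let $A_S$ and $B_S$ be the ordered products of the corresponding observables.
By Parseval's identity, the squared distance between the two runs is the average over $S$ of $\|A_S\xi-B_S\xi\|^2$.
Set
\[
u:=\max_s\|(A_{i_s}-B_{i_s})\xi\|,\qquad v:=\max_{s,s'}\|[B_{i_s},B_{i_{s'}}]\xi\|.
\]
As in Lemma~\ref{prp:derivation}(1), a product of at most $K$ of these observables of one prover, applied to $\xi$, can be replaced by the reversed product for the other prover, with error $Ku+K^2\delta\|\xi\|$.
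It follows that exchanging two adjacent factors in such a product of Bob's observables changes its value on $\xi$ by $O(v+Ku+K^2\delta\|\xi\|)$.
Hence,
\[
\|A_S\xi-B_S\xi\|\lesssim K^2v+K^3u+K^4\delta\|\xi\|.
\]
Averaging over the seed, we have $\EE u^2\lesssim K^2e(\xi)$ and $\EE v^2\lesssim K^4r_K(\xi)$.
This proves $P(1,CK^8)$.

\emph{Doubling.}
Assume $P(k,J)$, and consider an admissible algorithm with more than $k$ and at most $2k$ rounds.
Write $V^A=R^AS^A$ and $V^B=R^BS^B$, where $S^A,S^B$ are the runs of the first $k$ rounds, and where $R^A,R^B$ are the direct sums of the runs of the continuations.
Fix $\xi$, and set
\[
\zeta:=S^A\xi,\qquad \En:=\En_{2J}(\xi),\qquad W^A:=W_J^A,\qquad W^B:=W_J^B.
\]
We claim that
\begin{equation}
\label{eq:claim}
\Lambda:=\langle(1-T^J)\zeta,\zeta\rangle\lesssim K^8J\En.
\end{equation}

Set $\theta:=\|W^B\xi-(W^A)^*\xi\|$.
Using \eqref{eq:displacement} and $1-T^J\leq J(1-T)$, we get $\EE\theta^2\lesssim J\En$.
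Consider the observables $A_i':=W^AA_i(W^A)^*$.
They satisfy $\|[A'_i,B_j]\|\leq3J\delta$ and $V_s^{A'}=W^AV_s^A(W^A)^*$.
Let $s$ be a position in the first $k$ rounds.
By \eqref{eq:move},
\begin{equation}
\label{eq:conjugated}
\|V_s^{A'}\xi-W^AW^BV_s^A\xi\|\leq\theta+KJ\delta\|\xi\|,
\end{equation}
and therefore
\begin{equation}
\label{eq:three}
\|(1-\Pi_s^B)V_s^{A'}\xi\|
\leq\|(1-\Pi_s^B)V_s^A\xi\|+\|[B_{i_s},W^B]V_s^A\xi\|+\theta+2KJ\delta\|\xi\|.
\end{equation}
By \eqref{eq:single} and $P(k,J)$, the square of the first term on the right is at most $J\En$.

For the second term, note that $i_s$ is determined before the measurements of its round are made.
We move $[B_{i_s},W^B]$ through these measurements, and we average over the seed of the round, using that the law of $i_s$ is at most $K\mu$.
The resulting operators $[B_i,W^B]$ no longer depend on the transcript, so we can move them through the earlier rounds.
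This gives
\[
\|[B_{i_s},W^B]V_s^A\xi\|^2\lesssim K\,\EE_{i\sim\mu}\|[B_i,W^B]\xi\|^2+K^3J^2\delta^2\|\xi\|^2.
\]
Expanding the commutator, we obtain
\[
\EE\,\EE_{i\sim\mu}\|[B_i,W^B]\xi\|^2
\leq J\sum_{t=1}^{J}\EE\,\EE_{i\sim\mu}\|[B_i,B_{j_t}]W_{t-1}^B\xi\|^2
\leq2K^2J\,r_J(\xi).
\]
Thus, the mean square of the left side of \eqref{eq:three} is $O(K^3J\En)$.
Summing over $s$ and applying Lemma~\ref{prp:compare} to $A'$ and $B$, we deduce that
\[
\EE\|S^{A'}\xi-S^B\xi\|^2\lesssim K^8J\En.
\]
By $P(k,J)$, we also have $\|S^B\xi-\zeta\|^2\leq J\En$.
Together with \eqref{eq:conjugated}, this gives $\EE\|W^AW^B\zeta-\zeta\|^2\lesssim K^8J\En$.
Now \eqref{eq:claim} follows from \eqref{eq:displacement}.

Set $\zeta':=T^J\zeta$.
For $y\in[0,1]$, we have $(1-y^J)^2\leq1-y^J$ and $J(1-y)y^{2J}\leq1-y^J$.
Hence,
\[
\|\zeta-\zeta'\|^2\leq\Lambda,\qquad e(\zeta')\leq\Lambda/J\lesssim K^8\En.
\]
By \eqref{eq:walk} and \eqref{eq:move}, $\zeta'$ is within $3J^2\delta\|\xi\|$ of $\EE W^AS^AW^B\xi$.
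The form $r_J$ is convex and bounded by $4J\|\cdot\|^2$.
The operators that define it can be moved through the isometry $W^AS^A$ with error $O(J^2\delta)$.
It follows that
\[
r_J(\zeta')\lesssim\EE\,r_J(W^B\xi)+J^5\delta^2\|\xi\|^2\leq r_{2J}(\xi)+J^5\delta^2\|\xi\|^2\leq\En.
\]
Thus, $\En_J(\zeta')\lesssim K^8\En$, with no factor $J$.
Applying $P(k,J)$ to each summand of $\zeta'$, we conclude that
\begin{align*}
\|V^A\xi-V^B\xi\|
&\leq\|(R^A-R^B)\zeta'\|+2\|\zeta-\zeta'\|+\|S^A\xi-S^B\xi\|\\
&\lesssim(K^8J\En)^{1/2}.
\end{align*}
Since $\En_J$ increases with $J$, this proves $P(2k,CK^8J)$.

\emph{Conclusion.}
There are at most $K$ rounds.
After $\lceil\log_2K\rceil$ doublings, we obtain $P(K,J)$ for some $J=K^{O(\log K)}$.
We have $e(\psi)\leq\delta^2$.
Replacing $W_t^B\psi$ by $(W_t^A)^*\psi$ shows that $\|[B_i,B_j]W_t^B\psi\|\lesssim J^2\delta$ for $t<J$.
Hence, $\En_J(\psi)\lesssim J^6\delta$, and the result follows.
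\end{proof}

\begin{pgr}
\label{pgr:tests}
Keep the assumptions of Theorem~\ref{prp:adaptive}.
We give the complete transcript $h$ the probability $\|(V^A\psi)_h\|^2$, and we refer to this distribution as \emph{Alice's run}.

A \emph{test} $\tau$ consists of a list $(k_1,\ldots,k_r)$ in $I$, with $r\leq K$, and a set $\Bad\subseteq\{0,1\}^r$ of bad outcomes.
We set
\[
Z(\tau):=\sum_{b\in\Bad}Q_b^*Q_b,\qquad\text{where } Q_b:=\Pi^{b_r}(B_{k_r})\cdots\Pi^{b_1}(B_{k_1}).
\]
Thus, $\langle Z(\tau)\psi,\psi\rangle$ is the probability that Bob obtains a bad outcome when he measures the list on $\psi$.
By \eqref{eq:move}, with the provers exchanged, we have $\|[Z(\tau),A_i]\|\leq2K\delta$.
A transcript \emph{fails} $\tau$ if there are positions $s_1,\ldots,s_r$ with $i_{s_l}=k_l$ for all $l$ and with $(a_{s_1},\ldots,a_{s_r})\in\Bad$.

We say that a random variable is \emph{fresh in round $j$} if it is a function of the transcript of the earlier rounds and of the seed of round $j$, and if it is uniformly distributed on a fixed finite set for every transcript of the earlier rounds.
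\end{pgr}

\begin{prp}
\label{prp:tests}
Let $0\leq j<j_1<\ldots<j_m$, and let $\rho_l$ be fresh in round $j_l$, for $l=1,\ldots,m$.
Let $\tau=\tau(g,\rho_1,\ldots,\rho_m)$ be a test that depends only on these variables and on the transcript $g$ of the first $j$ rounds.
Let $Z_g$ be the average of $Z(\tau)$ over independent, uniform values of $\rho_1,\ldots,\rho_m$.
Assume that $Z_g\leq\beta$ for every $g$, or that $j=0$ and $\langle Z_\emptyset\psi,\psi\rangle\leq\beta$.

Then Alice's run fails $\tau$ with probability at most $2\beta+K^{O(\log K)}\delta$.
\end{prp}
\begin{proof}
Set $\Psi:=V^A\psi$.
By Theorem~\ref{prp:adaptive}, \eqref{eq:single} and \eqref{eq:move}, we have $\|(1-\Pi_s^B)\Psi\|^2\leq K^{O(\log K)}\delta$ for all $s$.
If $h$ fails its test $\tau_h$ with outcome $b$ at positions $s_l$, then $\|\Psi_h-Q_b\Psi_h\|\leq\sum_l\|(1-\Pi_{s_l}^B)\Psi_h\|$, and so
\[
\|\Psi_h\|^2\leq2\langle Z(\tau_h)\Psi_h,\Psi_h\rangle+2K^2\sum_s\|(1-\Pi_s^B)\Psi_h\|^2.
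\]
It remains to bound $\sum_h\langle Z(\tau_h)\Psi_h,\Psi_h\rangle$.

We remove the rounds one at a time, starting with the last.
At each stage, the operator $Z$ in this sum is the average of $Z(\tau)$ over those $\rho_l$ that belong to rounds already removed.
It does not depend on the answers of the last remaining round.
Since $\sum_a\Pi^a(A_i)Z\Pi^a(A_i)$ is within $K\delta$ of $Z$, summing over one of these answers changes the total by at most $K\delta$.
Summing over the seed then replaces $Z$ by its average over the fresh variable of that round, if there is one.
When $j$ rounds remain, the sum is at most $\beta$.
The accumulated error is at most $K^2\delta$.
\end{proof}

\section{The constraint system of a computation}
\label{sec:encoding}

We now associate a constraint system of size $N^{O(1)}$ to a computation of length $2^N$.
It describes a function on an exponentially large vector space.
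Constraints are imposed only on a few lines and on one frame, and an affine group carries them to all other lines.
Because of this symmetry, the function has to report its own coordinates.

Fix a deterministic one-tape Turing machine that decides a language $L$.
Let $x$ be an input, and let $N\geq|x|+2$ be such that the machine halts on $x$ within $2^{N-1}$ steps.
From now on, constants in $O(\cdot)$ may depend on the machine.

\begin{pgr}
\label{pgr:polynomials}
Let $c(t,s)$, for $0\leq t<2^N$ and $s\in\ZZ/2^N$, be the tableau of the computation on a cyclic tape.
It takes values in a fixed alphabet $\Sigma$, and it satisfies a local rule
\[
c(t+1,s)=\varrho\big(c(t,s-1),c(t,s),c(t,s+1)\big).
\]
There is a subset $\Sigma_0\subseteq\Sigma$ of rejecting symbols, one of which occurs in the tableau if and only if $x\notin L$.

Set $d:=C_0N$, for a sufficiently large integer $C_0\geq10$.
Let $\FF$ be the field with $q$ elements, where $q$ is the least power of $2$ with $q\geq d^3$.
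We regard $\Sigma$ as a subset of $\FF$, and $\varrho$ as a polynomial of degree $O(1)$.
We identify $t$ and $s$ with their binary expansions.
Set $U:=\FF^N\times\FF^N$, and let $F\colon U\to\FF$ be the multilinear extension of $c$.

Write $p\in U^4$ as $(p^0,\ldots,p^3)$, with \emph{blocks} $p^a=(t^a,z^a)$.
Let $\chi$ be a polynomial that on the Boolean cube is the indicator function of the condition
\[
t^1=t^2=t^3=t^0-1\geq0,\qquad (z^1,z^2,z^3)=(z^0-1,z^0,z^0+1)\bmod 2^N.
\]
Summing over the possible lengths of the carries, we obtain such a polynomial of degree $O(N)$ with a formula of size $N^{O(1)}$.
We consider the following polynomials $P_k(p,f)$, where $f=(f_0,\ldots,f_3)\in\FF^4$, each together with a subset $M_k\subseteq U^4$:
\begin{enumerate}[\quad(a)]
\item
for $a=1,2,3$, the polynomial $f_a-f_0$, on the subspace $p^a=p^0$;
\item
for $i=1,\ldots,N$, the polynomial $f_0-(1-z_i^0)f_1-z_i^0f_2$, on the affine subspace where $p^1$ and $p^2$ arise from $p^0$ by replacing $z_i^0$ by $0$ and by $1$, respectively;
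\item
$f_0-F(0,z^0)$, on the subspace $t^0=0$;
\item
$\chi(p)\big(f_0-\varrho(f_1,f_2,f_3)\big)$, on the Boolean cube;
\item
$\prod_{\sigma\in\Sigma\setminus\Sigma_0}(f_0-\sigma)$, on the Boolean cube.
\end{enumerate}
Since the initial tape is blank outside the input, all $P_k$ can be evaluated in time $N^{O(1)}$.
If $M_k$ is an affine subspace, let $(g_{k,l})_l$ be independent affine equations for it.
If $M_k$ is the cube, let $(g_{k,l})_l$ be the polynomials $y^2-y$, for the coordinates $y$ of $p$.

A \emph{letter} is a tuple $(p,f,m)$ with $p\in U^4$, $f\in\FF^4$, and $m=(m_{k,l})$ a family in $\FF$.
It is encoded by $R=N^{O(1)}$ bits.
We call $p$ its \emph{position} and $(p^a,f_a)$ its \emph{$a$-part}.
The letter is \emph{valid} if
\begin{equation}
\label{eq:valid}
P_k(p,f)=\sum_lg_{k,l}(p)\,m_{k,l}\qquad\text{for all }k.
\end{equation}
These equations have degree at most $d$.
They imply that $P_k(p,f)=0$ if $p\in M_k$.
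\end{pgr}

\begin{pgr}
\label{pgr:conditions}
Let $e_1,\ldots,e_{2N}$ be the standard basis of $U$.
For $y\in U$, set $\Delta y:=(y,y,y,y)$.
The points $0,\Delta e_1,\ldots,\Delta e_{2N}$ form the \emph{frame}.
We consider two conditions on an assignment of letters to points of $U^4$.
\begin{enumerate}
\item[(L)]
For a line $\lambda\mapsto u+\lambda v$:
The letters along the line are valid and form a polynomial in $\lambda$ of degree at most $d$.
Their positions form a polynomial of degree at most $1$.
If $v^a=0$, then their $a$-part is constant.
\item[(F)]
For $a=0,\ldots,3$, let $\varphi^a\colon U\to U$ be the affine map that sends each $y\in\{0,e_1,\ldots,e_{2N}\}$ to the block $p^a$ of the letter at $\Delta y$.
Then $\varphi^a$ is bijective.
\end{enumerate}
We set $\varphi:=\varphi^0\times\ldots\times\varphi^3$.

Let $\Omega\subseteq U^4$ consist of the frame and of the fifteen \emph{base lines} $\lambda\mapsto\lambda v$, for $0\neq v\in\{0,e_1\}^4$.
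The constraint system $\Sys_x$ has the variables
\begin{itemize}
\item
$\va t_v$, for $v\in U^4$ with at most four nonzero coordinates;
\item
$\va g_E$, for each elementary matrix $E$ that adds a multiple of one coordinate to another coordinate of the same block;
\item
$\va a_{u,b}$, for $u\in\Omega$ and $b=1,\ldots,R$;
\end{itemize}
and some auxiliary variables.
Its constraints are:
\begin{enumerate}[\quad(1)]
\item
$\va t_v\va t_{v'}=\va t_{v+v'}$, as a Boolean constraint, whenever all three variables exist;
\item
$\va g_E\va t_v\va g_E=\va t_{Ev}$ if $v$ has at most one nonzero coordinate, and $[\va g_E,\va a_{0,b}]=0$;
\item
$\va t_u\va a_{0,b}\va t_u=\va a_{u,b}$, for $u\in\Omega$;
\item
the $\va a_{u,b}$ and the auxiliary variables commute pairwise, and they satisfy the clauses of a $3$-CNF formula expressing that the letters encoded by the $\va a_{u,b}$ satisfy (F), and satisfy (L) on the base lines.
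\end{enumerate}
The property in~(4) is decided by a fixed machine in time $N^{O(1)}$, given $x$, $N$ and the letters.
We take the Cook--Levin formula of that machine, whose tableau provides the auxiliary variables.
Then $\Sys_x$ has $N^{O(1)}$ constraints, and each of them is computable from its index in time $\poly(|x|,\log N)$.
Here we use that $\FF$ can be constructed in time $\poly(\log N)$; see \cite{Sho90}.
\end{pgr}

\begin{lma}
\label{prp:completeness}
If $x\in L$, then $\Sys_x$ has a solution.
\end{lma}
\begin{proof}
Set $f(p):=(F(p^0),\ldots,F(p^3))$.
In cases (a)--(c), the polynomial $P_k(p,f(p))$ restricts to the zero polynomial on $M_k$.
In cases (d) and (e), it vanishes on the cube.
By an affine change of coordinates in the first cases, and by division with remainder in the others, we can write it as $\sum_lg_{k,l}(p)m_{k,l}(p)$ with polynomials $m_{k,l}$ of degree $O(N)$.
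Thus, for $C_0$ large, $\Phi(p):=(p,f(p),m(p))$ has degree at most $d$, and all its values are valid.

Let $\Gamma$ be the product of four copies of the affine group of $U$, acting on $U^4$.
For every $\gamma\in\Gamma$, the assignment $\Phi\circ\gamma$ satisfies (F), and it satisfies (L) on all lines.
Translations and elementary matrices square to the identity, since $\FF$ has characteristic $2$.
Let $\va t_v$ and $\va g_E$ act on $\ell^2(\Gamma)$ by right multiplication with these elements.
Let $\va a_{u,b}$ be the diagonal observable whose outcome at $\gamma$ is the $b$-th bit of $\Phi(\gamma u)$.
Choosing values for the auxiliary variables at each $\gamma$, we obtain a solution.
\end{proof}

\begin{pgr}
\label{pgr:observables}
Let $(\psi,X,Y)$ be an $\eta$-solution of $\Sys_x$.
For $u\in U^4$, let $\va t(u)$ be the product, in a fixed order, of the $8N$ variables $\va t_v$ for the coordinate components $v$ of $u$.
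Set $I:=U^4\times\{1,\ldots,R\}$, and for $(u,b)\in I$ set
\[
w_{u,b}:=\va t(u)\,\va a_{0,b}\,\va t(u)^*,\qquad A_{u,b}:=w_{u,b}(X),\qquad B_{u,b}:=w_{u,b}(Y).
\]
To \emph{query} or \emph{measure} a point $u$ means to do so for $(u,1),\ldots,(u,R)$.
The result is a letter.

A \emph{conic} is a polynomial map of degree at most $2$ from $\FF$ to $U$ or $U^4$.
It is convenient to allow a fifth value $a=\bullet$.
The $\bullet$-block of a point is the whole point, and the $\bullet$-part of a letter is the whole letter.
\end{pgr}

\begin{lma}
\label{prp:local}
The families $A$ and $B$ satisfy the assumptions of Theorem~\ref{prp:adaptive} with $\delta=N^{O(1)}\eta$.
Further, if Bob measures one of the following lists of points on $\psi$, then the stated property fails with probability at most $N^{O(1)}\eta$.
\begin{enumerate}[\quad(T1)]
\item
The frame and a point $u$:
Condition {\rm(F)} holds, and the letter at $u$ is valid and has position $\varphi(u)$.
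\item
The points $u+\lambda v$, for $\lambda\in\FF$, where $v$ may be zero:
The letters form a polynomial of degree at most $d$.
\item
Points $u_\lambda$, for $\lambda\in\FF$, whose $a$-blocks form a conic, where $a\in\{0,1,2,3,\bullet\}$:
The $a$-parts of the letters form a polynomial of degree at most $3d$.
\end{enumerate}
\end{lma}
\begin{proof}
Call a derivation \emph{short} if it has size $N^{O(1)}$.
The identities $\va t(u)\va t(u')=\va t(u+u')$ and $\va g_E\va t(u)\va g_E=\va t(Eu)$ have short derivations, as does $w_{u,b}=\va a_{u,b}$ for $u\in\Omega$.
Let $\gamma$ be a word of length $O(N)$ in the $\va t_v$ and $\va g_E$, which we also regard as an affine map.
It follows that $\gamma w_{u,b}\gamma^*=w_{\gamma u,b}$ has a short derivation.

Every nonzero vector in $U$ is the image of $e_1$ under $O(N)$ elementary matrices.
Hence, every nonconstant line is the image of a base line under some $\gamma$ as above, and the two directions have the same vanishing blocks.
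Any two points lie on a line.
By constraint~(4), we obtain a short derivation of $[w_{u,b},w_{u',b'}]=0$, for all indices.
Since the $w_{u,b}$ are palindromes of length $O(N)$, the first statement follows from Lemma~\ref{prp:derivation}.

Next, let Bob measure a list of $N^{O(1)}$ observables, all of the form $B_{u,b}$, or all given by variables from constraint~(4).
By Parseval's identity, the distance between two runs is the root mean square of the distances between the products over corresponding sublists, applied to $\psi$.
Therefore, permuting the list changes the law of the outcomes by at most $N^{O(1)}\eta$ in total variation.
The same holds if we replace the words by words that are equal to them by short derivations.
It also holds if we conjugate all words by the same $\gamma$.
Indeed, $\gamma^*(Y)\psi$ is close to $\gamma(X)\psi$, and the unitary $\gamma(X)$ can be moved through Bob's measurements.

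The law of an initial segment of the outcomes is not affected by later measurements.
Moving the variables of a clause to the front, we see that a measurement of all variables from constraint~(4) satisfies all clauses, except with probability $N^{O(1)}\eta$.
Now consider any list of $N^{O(1)}$ points.
We move to the front a repeated point, or the frame, or a line, which we then conjugate to a base line.
By a union bound, the following holds except with probability $N^{O(1)}\eta$:
Repeated points receive the same letter, (L) holds on every line contained in the list, and (F) holds if the list contains the frame.

It remains to deduce (T1)--(T3) from these properties, where we may append $N^{O(1)}$ points to the list.
For (T2) this is clear.

For (T1), validity follows by appending a line through $u$.
Since $q>2$, a function on a plane that is affine on all lines is affine.
Using $O(N)$ planes through $0$, we add up the coordinates of $u^a$ and find that the $a$-block of the position at $\Delta u^a$ is $\varphi^a(u^a)$.
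The $a$-part is constant on the line joining $\Delta u^a$ and $u$.

For (T3) with $a=\bullet$, write $u_\lambda=u+\lambda v+\lambda^2v'$ and append the points $u+\lambda v+\lambda'v'$.
The letters have degree at most $d$ in each of $\lambda$ and $\lambda'$, and we substitute $\lambda'=\lambda^2$.
For $a\neq\bullet$, we apply this to the conic $\Delta u_\lambda^a$, and we use the lines joining $\Delta u_\lambda^a$ and $u_\lambda$.
\end{proof}

\section{Soundness and doubly exponential time}
\label{sec:soundness}

In this final section, we show that $\Sys_x$ has no good approximate solution if $x\notin L$;
see Proposition~\ref{prp:soundness}.
To this end, we describe a pairwise oblivious algorithm that searches for an error in the encoding.
It appears only in the analysis, so it may use the true function $F$.
We then derive the main theorem and its consequence for the NPA hierarchy.

\begin{pgr}
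\label{pgr:rounds}
We use three kinds of rounds.
The first round queries the frame and computes $\varphi$.
If $\varphi$ is not bijective, it is replaced by the identity.

A \emph{reading round} is given an affine map $\ell\colon\FF\to U^4$, which may depend on the earlier rounds and on a part of its own seed.
It draws further independent, uniform $w_0,w_1,w_2\in U^4$ and forms the conics
\[
\gamma_\sigma(\mu):=\varphi^{-1}(\ell(\sigma))+\mu(w_0+\sigma w_1)+\mu^2w_2,\qquad\sigma\in\FF.
\]
It queries $\gamma_\sigma(\mu)$ for all $\sigma$ and all $\mu\neq0$.
The \emph{decoded letter} of $\gamma_\sigma$, or \emph{at} $\ell(\sigma)$, is the sum over $\mu\neq0$ of the letters received.
If these letters agree with a polynomial of degree less than $q-1$, then the sum is its value at $0$, since $\FF$ has characteristic $2$.
To read a single point, we take $\ell$ constant and use $\gamma_0$.

After all reading rounds, there is a \emph{comparison round} for each ordered pair $(\gamma,\gamma')$ of conics from the reading rounds, including $\gamma=\gamma'$, and each $a\in\{0,1,2,3,\bullet\}$.
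It draws uniform $w_1,\ldots,w_4\in U^4$ and queries points $u(\lambda,\mu)$, for $\lambda,\mu\neq0$.
The $a$-block of $u(\lambda,\mu)$ is that of
\[
\gamma(\lambda)+\gamma'(\mu)-\gamma(0)+\lambda\mu\,(w_1+\lambda w_2+\mu w_3+\lambda\mu w_4).
\]
The other blocks, if any, are drawn uniformly and independently for each $(\lambda,\mu)$.

The vectors $(\mu,\mu\sigma,\mu^2)$ are pairwise linearly independent, and so are the vectors $\lambda\mu(1,\lambda,\mu,\lambda\mu)$.
Thus, in every round but the first, the queried points are uniform and pairwise independent, whatever happened before.
Hence, every algorithm of this form is pairwise oblivious.
With $O(N)$ reading rounds, it makes $K=N^{O(1)}$ queries.
\end{pgr}

\begin{lma}
\label{prp:decoding}
Consider an $\eta$-solution of $\Sys_x$, and an algorithm as in~\ref{pgr:rounds} with $O(N)$ reading rounds.
Except with probability $N^{O(\log N)}\eta$, Alice's run has the following properties:
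\begin{enumerate}[\quad(D1)]
\item
Every decoded letter at a point $p$ is valid and has position $p$.
\item
Decoded letters at points $p$ and $p'$ with $p^a=p'^a$ have the same $a$-part.
\item
In each reading round, the decoded letters form a polynomial in $\sigma$ of degree at most $d$.
\end{enumerate}
\end{lma}
\begin{proof}
We consider the following instances of the tests from Lemma~\ref{prp:local}.

For each reading round, we take (T1) for each queried point, and (T2) for each line $\sigma\mapsto\gamma_\sigma(\mu)$ with $\mu\neq0$.
The point is fresh in that round, and so is the pair of coefficients of the line.

For each comparison round and each $\mu\neq0$, we take (T3) for the \emph{row} given by $u_0=\gamma'(\mu)$ and $u_\lambda=u(\lambda,\mu)$.
Its $a$-blocks are those of $\gamma'(\mu)+\lambda c_1+\lambda^2c_2$, for some $c_1,c_2\in U^4$.
The point $\gamma'(\mu)$ is fresh in its reading round.
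The tuple formed by $c_1$, $c_2$ and the other blocks of the $u(\lambda,\mu)$ is fresh in the comparison round.
These two variables determine the test.
For $\lambda\neq0$, we similarly take (T3) for the \emph{column} that starts at $\gamma(\lambda)$ and continues with the points obtained by using $\gamma'(0)$ instead of $\gamma(0)$ in the definition of $u(\lambda,\mu)$.
It is again determined by two fresh variables.
If $\gamma(0)$ and $\gamma'(0)$ have the same $a$-block, then it consists of queried points.

These are $N^{O(1)}$ tests.
By Lemma~\ref{prp:local} and Proposition~\ref{prp:tests} with $j=0$, Alice's run fails none of them, except with probability $N^{O(\log N)}\eta$.
Assume that it fails none.
Then (F) holds, and (D3) follows by summing the polynomials from (T2).

Let $\gamma(0)$ and $\gamma'(0)$ have the same $a$-block.
For $\lambda,\mu\neq0$, let $h(\lambda,\mu)$, $h(\lambda,0)$ and $h(0,\mu)$ be the $a$-parts of the letters received at $u(\lambda,\mu)$, $\gamma(\lambda)$ and $\gamma'(\mu)$, respectively.
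By the row tests, $\bar h(\lambda):=\sum_{\mu\neq0}h(\lambda,\mu)$ is a polynomial of degree at most $3d$.
By the column tests, $\bar h(\lambda)=h(\lambda,0)$ for $\lambda\neq0$.
Hence,
\[
\sum_{\lambda\neq0}h(\lambda,0)=\bar h(0)=\sum_{\mu\neq0}h(0,\mu).
\]
Since $\varphi$ acts blockwise, this proves (D2).

Taking $\gamma=\gamma'$ and $a=\bullet$, we also see that the letters received along $\gamma$ agree with a polynomial of degree at most $3d$.
They satisfy \eqref{eq:valid} at $q-1>3d^2$ parameters, so the value at $0$ satisfies \eqref{eq:valid} as well.
Their positions are $\varphi(\gamma(\mu))$, so the decoded position is $\varphi(\gamma(0))$.
This proves (D1).
\end{proof}

\begin{prp}
\label{prp:soundness}
If $x\notin L$, then every $\eta$-solution of $\Sys_x$ satisfies $\eta\geq N^{-O(\log N)}$.
\end{prp}
\begin{proof}
Call a run \emph{good} if it satisfies (D1)--(D3).
To read $y\in U$ means to read $\Delta y$, and similarly for lines in $U$.
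We let $\Val(y)$ be the entry $f_0$ of the decoded letter, and we say that $y$ is \emph{wrong} if $\Val(y)\neq F(y)$.
In a good run, $\Val(y)$ is the same each time $y$ is read.
Further, if $p\in U^4$ and its four blocks have been read, then (D2) and \ref{pgr:polynomials}(a) show that the decoded letter at $p$ has $f_a=\Val(p^a)$.
By (D1), we then have
\begin{equation}
\label{eq:constraints}
P_k\big(p,\Val(p^0),\ldots,\Val(p^3)\big)=0\qquad\text{if }p\in M_k.
\end{equation}

We describe the reading rounds, together with their effect in a good run.
If some instruction cannot be carried out, the algorithm makes an arbitrary choice and continues, so that the number of rounds is fixed.

\emph{Step 1.}
Choose a Boolean point $y=(t_*,s_*)$ with $c(t_*,s_*)\in\Sigma_0$, and read it.
By \eqref{eq:constraints} for~(e), it is wrong.
Set $t_-:=-1$ and $t_+:=t_*$.

\emph{Step 2.}
Perform $N$ \emph{search rounds}.
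In each of them, set $t:=\lceil(t_-+t_+)/2\rceil$, draw a uniform $z\in\FF^N$, and read $(t,z)$.
If $t_+-t_-=1$, ignore the result.
Otherwise, set $t_+:=t$ and $y:=(t,z)$ if $(t,z)$ is wrong, and set $t_-:=t$ and $\bar z:=z$ if it is not.

Afterwards, $t_+=t_-+1$, and $y$ is a wrong point with first component $t_+$.
If $t_-\geq0$, then $(t_-,\bar z)$ is the point read in one of the search rounds, and it is not wrong.

\emph{Step 3.}
For $i=1,\ldots,N$, let $y_0$ and $y_1$ arise from $y=(t_+,z)$ by replacing $z_i$ by $0$ and by $1$.
Read $y_0$, $y_1$ and $(y,y_0,y_1,y)$.
Since $F$ is multilinear, \eqref{eq:constraints} for~(b) shows that $y_0$ or $y_1$ is wrong.
Replace $y$ by such a point.

Now $y$ is Boolean and wrong.
By \eqref{eq:constraints} for~(c), we have $t_+>0$, and thus $t_-\geq0$.
Read the three predecessors of $y$ in the tableau, and the quadruple formed by $y$ and them.
By \eqref{eq:constraints} for~(d), some predecessor $(t_-,s)$ is wrong.

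\emph{Step 4.}
Draw uniform $v\in\FF^N$ and $\lambda_1\in\FF^\times$, read the line $\sigma\mapsto(t_-,s+\sigma v)$, and set $z':=s+\lambda_1v$.
Note that $z'$ is fresh in this round.

\emph{Step 5.}
Draw a uniform $\lambda_2\in\FF^\times$, and read the line
\[
\sigma\mapsto\big(t_-,\,z'+\sigma\lambda_2^{-1}(\bar z-z')\big).
\]

Let $\varepsilon_1$ and $\varepsilon_2$ be the functions $\Val-F$ along the lines from Steps~4 and~5, computed from the answers of the respective round.
For $i=1,2$, let $E_i$ be the event that $\varepsilon_i$ is a nonzero polynomial of degree at most $d$ that vanishes at $\lambda_i$.

In a good run, both functions have degree at most $d$, and we have $\varepsilon_1(0)\neq0$, $\varepsilon_2(0)=\varepsilon_1(\lambda_1)$, and $\varepsilon_2(\lambda_2)=0$.
Hence, $E_1$ or $E_2$ occurs in every good run.

The queries of Step~4 do not depend on $\lambda_1$.
Thus, $\lambda_1$ is independent of $\varepsilon_1$, and $E_1$ has probability at most $d/(q-1)$.

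This argument does not apply to $E_2$, since Alice has already measured near $(t_-,\bar z)$.
Instead, fix a search round, let $g$ be the transcript of the rounds before it, and let $(t,z)$ be the point that it reads.
Then $t$ and $\varphi$ are determined by $g$.
Let $\tau$ be the test whose list consists of the queries that Step~5 would make if $(t_-,\bar z)=(t,z)$, and whose bad outcomes are those for which $E_2$ would then occur.
This test is a function of $g$ and of the three variables $z$, $z'$ and $(\lambda_2,w)$, where $w=(w_0,w_1,w_2)$ is the rest of the seed of Step~5.
These are fresh in the search round, in Step~4, and in Step~5, respectively.

Let the three variables be independent and uniform, and set $v':=\lambda_2^{-1}(z-z')$.
Then $(z',v',w)$ is independent of $\lambda_2$.
Given $g$, this triple determines the list of $\tau$, and together with an outcome it determines $\varepsilon_2$.
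So each outcome is bad for at most $d$ values of $\lambda_2$.
Since the operators $Q_b^*Q_b$ of a list sum to $1$, we obtain $Z_g\leq d/(q-1)$.
By Proposition~\ref{prp:tests}, Alice's run fails $\tau$ with probability at most $2d/(q-1)+N^{O(\log N)}\eta$.

A good run in $E_2$ fails this test for one of the $N$ search rounds.
Using Lemma~\ref{prp:decoding}, we conclude that
\[
1\leq\frac{(2N+1)d}{q-1}+N^{O(\log N)}\eta\leq\frac12+N^{O(\log N)}\eta.
\qedhere
\]
\end{proof}

Combining Proposition~\ref{prp:game}, Lemma~\ref{prp:completeness} and Proposition~\ref{prp:soundness} gives the following result.

\begin{thm}
\label{prp:reduction}
Let $L$ be decided by a deterministic one-tape Turing machine.
Then there is a constant $C$ with the following property.
For every input $x$ and every $N\geq|x|+2$ such that the machine halts on $x$ within $2^{N-1}$ steps, there is a game $G_x$ with $N^{O(1)}$ questions and with answers of at most four bits such that:
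\begin{enumerate}[\quad(1)]
\item
If $x\in L$, then $G_x$ has a perfect strategy.
\item
If $x\notin L$, then $\omega_\delta(G_x)\leq1-\delta$ for $\delta=N^{-C\log N}$.
\end{enumerate}
Given $x$ and $N$, the verifier of $G_x$ runs in time $\poly(|x|,\log N)$.
\end{thm}

\begin{thm}
\label{prp:main}
We have $\MIPac=\EEXP$.
\end{thm}
\begin{proof}
One inclusion is Theorem~\ref{prp:CV}.
For the other, let $L\in\EEXP$, and apply Theorem~\ref{prp:reduction} with $N=2^{p(|x|)}$, for a suitable polynomial $p$.
Then the verifier runs in polynomial time, and $N^{-C\log N}=2^{-O(p(|x|)^2)}$.
\end{proof}

\begin{rmk}
\label{rmk:variants}
Our lower bound has finite-dimensional honest provers and is sound on all Hilbert spaces.
The upper bound in Theorem~\ref{prp:CV} allows honest provers with arbitrary commuting strategies, and it uses soundness only in finite dimensions.
Hence, the class equals $\EEXP$ under each of these conventions.
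In particular, it is closed under complements.
\end{rmk}

\begin{cor}
\label{prp:NPA}
Let $L\in\EXP$.
Then there are a polynomial-time map from inputs $x$ of length $n$ to explicitly given games $G_x$, and integers $k=k(n)=n^{O(\log n)}$, such that $\omega^{(k)}(G_x)\geq1$ for $x\in L$, and $\omega^{(k)}(G_x)\leq1-1/k$ for $x\notin L$.

Consequently, no deterministic algorithm approximates $\omega^{(k)}(G)$ within $\varepsilon$ in time quasi-polynomial in $k$, $1/\varepsilon$ and the size of $G$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{prp:reduction} with $N=\poly(n)$, and let $k$ be a sufficiently large constant multiple of $\lceil\delta^{-2}\rceil$.
Then $\omega^{(k)}(G_x)\leq\omega_\delta(G_x)$ by Theorem~\ref{prp:CV}, which gives the first statement.
An algorithm as in the second statement would decide every language in $\EXP$ in quasi-polynomial time, contradicting the time hierarchy theorem.
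\end{proof}

Our games have an exponentially small gap, as do those behind the earlier lower bounds in \cite{CV15,CS19}.
We do not obtain a constant gap.
For that regime, Coudron and Vidick conjectured the lower bound $\NEXP$, with three provers.

\begin{qst}
Is $\EEXP$ contained in $\bigcup_{p\in\poly}\MIP^*_{2^{-p}}(2,1,1/2)$?
\end{qst}

The only superpolynomial loss in our argument occurs in Theorem~\ref{prp:adaptive}.
A positive answer to the next question would give Corollary~\ref{prp:NPA} with polynomial $k$.

\begin{qst}
Can $K^{O(\log K)}$ be replaced by $K^{O(1)}$ in Theorem~\ref{prp:adaptive}?
\end{qst}

\end{document}
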